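# A short proof of the graph-distance theorem for scale-free percolation in continuum space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deprez and Wüthrich showed that graph distances in continuum scale-free percolation are doubly logarithmic, polylogarithmic or at least linear, depending on the parameters. We give a short, self-contained proof of their full theorem. The polylogarithmic upper bound, previously obtained from two renormalisations and a hierarchy construction, follows from the Cauchy–Schwarz inequality and a count of pairs. The linear lower bound, previously obtained from another renormalisation, follows from a first-moment estimate. The argument also removes the $\varepsilon$ from the polylogarithmic exponent, and it yields their theorems on criticality and on clusters in boxes.

## 1. Introduction

### The theorem

Let $X$ be a Poisson process of intensity $\nu$ on $\mathbb R^d$. Its points carry independent weights with $\mathbb P(W>w)=w^{-\beta}$ for $w\ge1$. Given positions and weights, join each pair $x,y$ independently with probability
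$$p_{xy}=1-\exp\big(-\lambda W_xW_y|x-y|^{-\alpha}\big).$$
Call the resulting graph $G$. Adding vertices at $x$, or at $x$ and $y$, with independent weights and edges gives graphs $G\subset G_x\subset G_{x,y}$. Their laws $\mathbb P_x$ and $\mathbb P_{x,y}$ are the Palm measures.

Write $D$ for graph distance and $\mathcal C_\infty$ for the infinite cluster. Put $\theta(\lambda)=\mathbb P_0(0\in\mathcal C_\infty)$ and $\lambda_c=\inf\{\lambda:\theta(\lambda)>0\}$. Throughout, $\alpha>d$ and $\tau:=\alpha\beta/d>1$.

**Theorem 1.** *There are $c,C\in(0,\infty)$, depending only on the model parameters, such that the following bounds hold with $\mathbb P_{0,x}$-probability tending to $1$ as $|x|\to\infty$. In (a) and (b1), the probability is conditional on $0,x\in\mathcal C_\infty$.*

*(a) If $\tau<2$, then $\lambda_c=0$, and for all $\lambda,\varepsilon>0$,*
$$c\log\log|x|\le D(0,x)\le(1+\varepsilon)\frac{2\log\log|x|}{|\log(\tau-1)|}.$$

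*(b1) If $\alpha<2d$, $\tau>2$ and $\lambda>\lambda_c$, then*
$$c\log|x|\le D(0,x)\le C(\log|x|)^{\Delta},\qquad \Delta=\frac{\log2}{\log(2d/\alpha)}.$$

*(b2) If $\alpha>2d$ and $\tau>2$, then $D(0,x)>c|x|$.*

This contains the main theorem of Deprez and Wüthrich [DW, Theorem 3.6]. Parts (a) and (b2) are their statements; their lower bound in (a) also has an unspecified positive constant. In (b1) they prove the weaker bounds $(\log|x|)^{1-\varepsilon}\le D(0,x)\le(\log|x|)^{(1+\varepsilon)\Delta}$.

### Previous work

Two of the five bounds carry nearly all the difficulty.

*The upper bound in (b1).* The proof in [DW] follows Berger [Be1], Biskup [Bi] and Deprez, Hazra and Wüthrich [DHW]. It has four stages:

1. A renormalisation, resting on a lemma about inhomogeneous random graphs, produces clusters of sublinear size in boxes.
2. A second renormalisation upgrades these to linear size.
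3. From this, many vertices are shown to be locally "dense".
4. A hierarchy of long edges is built between dense vertices.

Later work on large clusters in this regime also uses renormalisation [Mö, MK]. Biskup and Lin [BL] obtain the order $(\log|x|)^\Delta$ for long-range percolation. However, they have all nearest-neighbour edges, or free travel in the continuum, so the difficulty of an arbitrary supercritical parameter does not arise.

*The bound (b2).* This rests on another renormalisation of Berger [Be2], which also underlies the recent general theorem of Lüchtrath [Lü].

The other three bounds go back to Deijfen, van der Hofstad and Hooghiemstra [DHH] on the lattice. Lower bounds sharper than those of [DW] are now known in related settings [GGM, HH, LLPS]. We do not reprove them.

### What is new

Section 3 replaces all four stages above by three short lemmas. If two vertices have large graph neighbourhoods but are far apart in the graph, then many missing edges would each bring them close. Cauchy–Schwarz shows that this is unlikely. The estimate is uniform in the radius of the neighbourhoods, and it does not require paths to be localised. Our induction over scales therefore needs no independence between regions, no sprinkling and no prior result about clusters in boxes.

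Section 4 proves (b2) without any induction over scales. Section 5 gives streamlined versions of the arguments of [DHH] for the three easier bounds. Section 6 deduces Theorems 3.3 and 3.4 of [DW].

Several ingredients have precedents. Lemma 3 is the standard square-root bound on the total influence of a monotone event. Fluctuation bounds of this kind were used for uniqueness by Aizenman, Kesten and Newman [AKN], and for critical long-range percolation by Hutchcroft [Hu]. Doubling distances along doubly exponential scales is Biskup's idea [Bi]. Section 4 borrows from the theory of greedy lattice animals [CGGK, Ma]. To my knowledge, the proofs in Sections 3 and 4 are new.

We use only standard probability, including the ergodicity of $G$ under translations and the Mecke formula [LP]: for $f\ge0$,
$$\mathbb E\sum_{x_1,\dots,x_k\in X\text{ distinct}}f(x_1,\dots,x_k;G)=\int\mathbb E f(x_1,\dots,x_k;G_{x_1,\dots,x_k})\,dx_1\cdots dx_k .$$
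The statement of the theorem presupposes that the infinite cluster is unique. The usual proof of this is included in the appendix.

## 2. Preliminaries

Rescaling space only multiplies $\lambda$ by a constant, so we take $\nu=1$. Constants $c,C$ may change from line to line, and $B(x,r)$ is the closed Euclidean ball.

For $0\le s<\alpha-d$, a change of variables gives
$$\int_{\mathbb R^d}|z|^s\big(1-e^{-\lambda ww'|z|^{-\alpha}}\big)\,dz=c_s(\lambda ww')^{(d+s)/\alpha},\qquad c_s<\infty.\tag{1}$$
Let $\mu(t)$ be the mean number of edges of length at least $t$ at the vertex $0$ of $G_0$. Averaging (1) over the two weights gives
$$\mu(t)\le C_s\,t^{-s}\qquad\text{for }0\le s<\min\{\alpha,\alpha\beta\}-d.\tag{2}$$
In particular, all degrees are finite.

The next lemma deals with the added vertices and the conditioning. Let $T(R)$ be the graph distance in $G_0$ from $0$ to the complement of $B(0,R)$.

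**Lemma 2.** *(i) With probability tending to $1$ as $|x|\to\infty$, we have $D(0,x)\ge T(|x|/2)$ in $G_{0,x}$.*

*(ii) Let $f(x)\to\infty$ as $|x|\to\infty$. Suppose that for each $\delta>0$ there is $M$ with the following property: for all large $|x|$, with probability at least $1-\delta$, the infinite cluster of $G$ contains $u\in B(0,M)$ and $v\in B(x,M)$ with $D(u,v)\le f(x)$. Then for every $\varepsilon>0$,*
$$\mathbb P_{0,x}\big(D(0,x)\le(1+\varepsilon)f(x)\ \big|\ 0,x\in\mathcal C_\infty\big)\to1 .$$

*Proof.* (i) By (2), with probability tending to $1$ all edges at $x$ are shorter than $|x|/2$. Any path from $0$ then leaves $B(0,|x|/2)$ before reaching $x$.

(ii) Taking $\delta=1/2$ and joining $0$ to $u$ and $x$ to $v$ shows that, for large $|x|$,
$$\mathbb P_{0,x}(0,x\in\mathcal C_\infty)\ge\tfrac12\big(1-e^{-\lambda M^{-\alpha}}\big)^2.$$

Now fix any $\delta$ and its $M$. If the cluster of $0$ in $G_0$ is finite, the conditional probability that $x$ is adjacent to it tends to $0$. So, outside an event of probability $o(1)$, $0\in\mathcal C_\infty(G_{0,x})$ implies $0\in\mathcal C_\infty(G_0)$. In that case, by uniqueness, the largest $G_0$-distance from $0$ to a vertex of $\mathcal C_\infty(G)\cap B(0,M)$ is finite. It does not depend on $x$, so it exceeds $\varepsilon f(x)/2$ with probability $o(1)$.

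The same holds with $0$ and $x$ exchanged. Hence
$$\mathbb P_{0,x}\big(0,x\in\mathcal C_\infty,\ D(0,x)>(1+\varepsilon)f(x)\big)\le\delta+o(1).\qquad\square$$

## 3. The polylogarithmic upper bound

In this section $\alpha<2d$, and $\tau>1$ is arbitrary. Put
$$\kappa=2d/\alpha,\qquad L_n=\exp(\kappa^n+n),\qquad\varepsilon_n=e^{-(2d-\alpha)n/8}.$$
Then $\sum_n\varepsilon_n<\infty$, and
$$L_{n+1}\ge2L_n,\qquad L_{n+1}^{\alpha/2}=e^{\alpha/2}\,\varepsilon_n^4L_n^d.\tag{3}$$

Let $K\ge1$ be an integer, to be chosen later. *The constants in Lemmas 4 and 5 do not depend on $K$ or $n$.* Write $x\sim_ny$ if $D(x,y)<K2^n$.

The *$n$-friends* of a vertex $x$ are the vertices $u\in B(x,L_n)$ with $x\sim_nu$. Call $x$ *$n$-good* if it has at least $\varepsilon_nL_n^d$ of them. By the triangle inequality,
$$\text{if an $n$-friend of $x$ equals or is adjacent to an $n$-friend of $y$, then }x\sim_{n+1}y.\tag{4}$$

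**Lemma 3.** *Let countably many edges $e$ be present independently, with probabilities $p_e>0$. Let $A$ be an increasing event and $F$ a finite set of edges. Let $N$ count the $e\in F$ such that $A$ fails but would hold if $e$ were added. Then*
$$\mathbb EN\le\Big(\sum_{e\in F}\frac{1-p_e}{p_e}\Big)^{1/2}.$$

*Proof.* Let $\omega_e$ be the indicator that $e$ is present. The edge $e$ is counted with probability
$$\mathbb P(A\mid\omega_e=1)-\mathbb P(A)=\mathbb E\big[1_A\,(\omega_e/p_e-1)\big].$$
The variables $\omega_e/p_e-1$ are independent and centred, with variances $(1-p_e)/p_e$. Sum over $F$ and apply Cauchy–Schwarz. $\square$

**Lemma 4 (good vertices are close).** *If $0<|x-y|\le L_{n+1}$, then*
$$\mathbb P_{x,y}\big(x,y\text{ are $n$-good and }x\not\sim_{n+1}y\big)\le C\varepsilon_n^2.$$

*Proof.* Condition on positions and weights. Apply Lemma 3 with $A=\{x\sim_{n+1}y\}$, taking for $F$ the pairs of vertices with one end in $B(x,L_n)$ and the other in $B(y,L_n)$.

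These pairs have length at most $2L_{n+1}$. Since weights are at least $1$ and $e^t-1\ge t$, we have $(1-p_e)/p_e\le(2L_{n+1})^\alpha/\lambda$. Also $\mathbb E_{x,y}[\#F]\le CL_n^{2d}$. Averaging over positions and weights, and using (3),
$$\mathbb E_{x,y}N\le CL_n^dL_{n+1}^{\alpha/2}\le C\varepsilon_n^4L_n^{2d}.$$

On the event in question, (4) shows that $x$ and $y$ have disjoint sets of $n$-friends, and that adding any edge between these sets makes $A$ occur. So $N\ge\varepsilon_n^2L_n^{2d}$ on that event. Apply Markov's inequality. $\square$

**Lemma 5 (goodness is rarely lost).** *For $n\ge1$:*

*(i) $\mathbb P_0\big(0\text{ is $(n-1)$-good but not $n$-good}\big)\le C\varepsilon_n$;*

*(ii) $\limsup_{K\to\infty}\mathbb P_0\big(0\text{ is in }\mathcal C_\infty\text{ but not $n$-good}\big)\le C\varepsilon_n$.*

*Proof.* Let $Q$ be a ball of diameter $L_n$, and let $S$ be the set of vertices of $G$ in $Q$ with the property in question. By the Mecke formula, the probability to be bounded is $\mathbb E[\#S]/\operatorname{vol}Q$.

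Let $Z$ count the ordered pairs $x,y\in S$ with $x\not\sim_ny$. No vertex of $S$ is $n$-good, so
$$(\#S)^2\le\varepsilon_nL_n^d\,\#S+Z.$$
Hence $\#S\le\varepsilon_nL_n^d+\sqrt Z$, and
$$\frac{\mathbb E[\#S]}{\operatorname{vol}Q}\le C\varepsilon_n+\frac{\sqrt{\mathbb EZ}}{\operatorname{vol}Q}.$$

In case (i), Lemma 4 and the Mecke formula give $\mathbb EZ\le C\varepsilon_{n-1}^2(\operatorname{vol}Q)^2$, and $\varepsilon_{n-1}\le C\varepsilon_n$.

In case (ii), any two vertices of $\mathcal C_\infty$ are connected, so almost surely $Z=0$ for large $K$. Since $Z\le(\#(X\cap Q))^2$, dominated convergence gives $\mathbb EZ\to0$. $\square$

**Proof of the upper bound in (b1).** We assume only that $\theta(\lambda)>0$. By Lemma 5(i),
$$\mathbb P_0(0\text{ is $n$-good for all }n\ge m)\ \ge\ \mathbb P_0(0\text{ is $m$-good})-C\sum_{n>m}\varepsilon_n.\tag{5}$$
By Lemma 5(ii), the lower limit of the right side as $K\to\infty$ is at least $\theta(\lambda)-C\sum_{n\ge m}\varepsilon_n$. So we can fix $m$, and then $K$, such that the right side of (5) is positive.

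Call a vertex an *anchor* if it is $n$-good for all $n\ge m$. Anchors lie in $\mathcal C_\infty$, because $\varepsilon_nL_n^d\to\infty$. By the Mecke formula and ergodicity, $G$ almost surely has an anchor. Given $\delta$, we can therefore choose $M$ such that, for every $x$, both $B(0,M)$ and $B(x,M)$ contain anchors with probability at least $1-\delta/2$.

For large $|x|$, choose $n$ with $L_n<2|x|\le L_{n+1}$. By Lemma 4 and the Mecke formula, the probability that some anchors $u\in B(0,M)$ and $v\in B(x,M)$ have $u\not\sim_{n+1}v$ is at most $CM^{2d}\varepsilon_n^2$, which tends to $0$. Outside that event, all such anchors satisfy
$$D(u,v)<K2^{n+1}=2K(\kappa^n)^\Delta\le2K\big(\log(2|x|)\big)^\Delta .$$
Lemma 2(ii) completes the proof. $\square$

## 4. The linear lower bound

Let $\alpha>2d$ and $\tau>2$. By (2), $\mu(t)\le Ct^{-d(1+2\sigma)}$ for some $\sigma>0$. We show that long edges are too sparse to make up most of the length of a path.

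Given $R$ and $t$, put $k=k(t,R)=\lceil Rt^{-1-\sigma}\rceil$. A *$t$-chain* is a sequence of $k$ vertex-disjoint edges $u_1v_1,\dots,u_kv_k$ of $G$, each of length at least $t$, such that
$$|u_1|+|u_2-u_1|+\dots+|u_k-u_{k-1}|\le R.$$
The set of such $(u_1,\dots,u_k)$ has volume at most
$$e^k\Big(\int_{\mathbb R^d}e^{-k|z|/R}\,dz\Big)^k=\big(C(R/k)^d\big)^k.$$
Disjoint edges involve independent weights. By the Mecke formula, the mean number of $t$-chains is therefore at most
$$\big(C\mu(t)(R/k)^d\big)^k\le\big(C_1t^{-d\sigma}\big)^{k(t,R)}.\tag{6}$$

Let $t$ range over $t_0,2t_0,4t_0,\dots$, where $t_0$ is so large that $C_1t_0^{-d\sigma}<1$ and $\sum_t4t^{-\sigma}\le1/3$. For each $t$, the bound (6) is at most $C_1t^{-d\sigma}$ and tends to $0$ as $R\to\infty$. By dominated convergence, its sum over $t$ tends to $0$. Thus, with probability tending to $1$, there is no $t$-chain for any of these $t$, and no edge at $0$ is longer than $R/3$.

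On this event, take a shortest path in $G_0$ from $0$ to the complement of $B(0,R)$. Stop it after the edge at which its total Euclidean length first exceeds $R$, and discard its first edge. The remaining edges have total length at least $2R/3$.

Split those with length in $[t,2t)$ into two classes, according to the parity of their position in the path. Each class is vertex-disjoint, so any $k(t,R)$ of its edges would form a $t$-chain. Each class therefore has fewer than $Rt^{-1-\sigma}$ edges, and the two together have length at most $4Rt^{-\sigma}$.

Summing over $t$, the edges of length at least $t_0$ contribute at most $R/3$. The edges shorter than $t_0$ must then contribute at least $R/3$, so $T(R)\ge R/(3t_0)$. Lemma 2(i) gives (b2). $\square$

## 5. The three remaining bounds

**Lower bound in (b1).** Since $\tau>2$, we can fix $0<s<\min\{1,\alpha-d\}$ such that $q=(d+s)/\alpha$ satisfies $\mathbb EW^{2q}<\infty$.

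Give a self-avoiding path $0=u_0,u_1,\dots,u_j$ in $G_0$ the mass $\prod_i(1+|u_i-u_{i-1}|^s)$. This is at least $|u_j|^s$, since $s\le1$. By the Mecke formula and (1), the expected total mass of the paths with $j$ edges is at most
$$a^j\,\mathbb E\prod_{i=1}^j(W_{i-1}W_i)^q\le\big(a\,\mathbb EW^{2q}\big)^j,\qquad a=c_0\lambda^{d/\alpha}+c_s\lambda^q,\tag{7}$$
where the $W_i$ are independent weights. Markov's inequality gives $\mathbb P(T(R)\le n)\le C^nR^{-s}$. This tends to $0$ for $n=\lfloor c\log R\rfloor$ with $c$ small. Apply Lemma 2(i). $\square$

**Lower bound in (a).** Fix $s>0$ as in (2), choose $\gamma>\max\{1,d/s\}$, and put $R_n=\exp(\gamma^n)$. The mean number of edges of $G$ from $B(0,R_n)$ to the complement of $B(0,R_{n+1})$ is at most
$$CR_n^d\,\mu(R_{n+1}-R_n)\le CR_n^{d-\gamma s},$$
which is summable in $n$. Since $0$ has finite degree, almost surely $G_0$ has no such edge for all large $n$. Then $T(R_{n+1})\ge T(R_n)+1$ for all large $n$, so almost surely
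$$\liminf_{R\to\infty}\frac{T(R)}{\log\log R}\ge\frac1{\log\gamma}.$$
Apply Lemma 2(i). $\square$

**Upper bound in (a).** Fix $1<\gamma<1/(\tau-1)$. Then $1+\gamma>\tau\gamma$, so there is $b<d/\beta$ with $b(1+\gamma)>\alpha\gamma$. Put $R_n=\exp(\gamma^n)$. Let $h_n(z)$ be the heaviest vertex of $G$ in $B(z,R_n)$, provided its weight is at least $R_n^b$. It is undefined with probability $\exp(-cR_n^{d-b\beta})$.

Suppose $|z-z'|\le R_{n+1}$. When defined, $h_n(z)$ and $h_{n+1}(z')$ lie within $3R_n^\gamma$ of each other, and the product of their weights is at least $R_n^{b(1+\gamma)}$. So they are both defined, and equal or adjacent, except with probability at most
$$q_n=2\exp\big(-cR_n^{d-b\beta}\big)+\exp\big(-cR_n^{b(1+\gamma)-\alpha\gamma}\big).$$

Given $\delta\in(0,1)$, choose $m\ge1$ with $2\sum_{n\ge m}q_n\le\delta$. For large $|x|$, choose $n$ with $R_n<|x|\le R_{n+1}$. With probability at least $1-\delta$, consecutive terms are equal or adjacent in both sequences
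$$h_m(0),\,h_{m+1}(0),\,h_{m+2}(0),\dots\qquad\text{and}\qquad h_m(x),\dots,h_n(x),\,h_{n+1}(0).$$
The first sequence has unbounded weights, so it lies in an infinite cluster. This proves $\lambda_c=0$. Moreover,
$$D\big(h_m(0),h_m(x)\big)\le2n\le\frac{2\log\log|x|}{\log\gamma}.$$
Apply Lemma 2(ii) with $M=R_m$, and take $\gamma$ close to $1/(\tau-1)$. $\square$

This completes the proof of Theorem 1.

## 6. Criticality and clusters in boxes

In [DW], the theorem on boxes is an input to the distance theorem. Here it is a by-product, as is the absence of percolation at criticality. The following contains [DW, Theorems 3.3 and 3.4]. For large deviations of the largest cluster in more general models, see [JKM].

**Theorem 6.** *Let $\alpha<2d$.*

*(i) If $\tau>2$, then $0<\lambda_c<\infty$ and $\theta(\lambda_c)=0$.*

*(ii) If $\theta(\lambda)>0$, there is $c>0$ such that, for all large $r$, the graph induced on $[-r,r)^d$ has a cluster of at least $cr^d$ vertices with probability at least $1-\exp(-cr^{2d-\alpha})$.*

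*Proof.* (i) For small $\lambda$, the bound (7) tends to $0$ as $j\to\infty$. So $\lambda_c>0$.

Inequality (5) holds for every $\lambda$, with $C$ uniform for $\lambda$ bounded away from $0$. Section 3 shows that $\theta(\lambda)>0$ exactly when its right side is positive for some $m$ and $K$.

This happens if we take $m$ large and then $\lambda$ large, because $0$ is then adjacent to all vertices of $B(0,L_m)$, and so is $m$-good, with probability close to $1$. Thus $\lambda_c<\infty$.

Couple all values of $\lambda$ by declaring $e$ present when $U_e<p_e(\lambda)$, with independent uniform variables $U_e$. Being $m$-good is witnessed by finitely many edges, so its probability is left-continuous in $\lambda$. A positive right side of (5) therefore stays positive when $\lambda$ is lowered slightly. Hence $\theta(\lambda_c)=0$.

(ii) Redefine $x\sim_ny$ to mean that some path joins $x$ to $y$ while staying within Euclidean distance $K+2L_{n-1}$ of $\{x,y\}$. Lemmas 4 and 5 used only four properties of $\sim_n$:

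- it is translation invariant;
- it is increasing in the edges;
- it holds for any connected pair once $K$ is large;
- it satisfies (4).

The new relation has all four, the last because $K+2L_{n-1}+L_n\le K+2L_n$. So anchors again have positive intensity for suitable $m$ and $K$.

For large $\ell$, choose $n$ with $L_n<\ell\le L_{n+1}$. Let $S$ be the set of anchors in $B(0,\ell/2)$, and let $Z$ count the ordered pairs $x,y\in S$ with $x\not\sim_{n+1}y$. Let $H$ be the largest cluster size in the graph induced on $B(0,4\ell)$. Related pairs in $S$ are connected inside this ball, so $(\#S)^2\le H\,\#S+Z$. By Lemma 4,
$$\mathbb EH\ge\mathbb E[\#S]-\sqrt{\mathbb EZ}\ge(c-C\varepsilon_n)\ell^d.$$
Also $\mathbb EH^2\le C\ell^{2d}$. By the Paley–Zygmund inequality, there is $\rho>0$ such that the graph induced on any sufficiently large cube $Q$ has, with probability at least $\rho$, a cluster of at least $\rho\operatorname{vol}Q$ vertices.

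Now split $[-r,r)^d$ into $J=\lfloor(\eta r^{2d-\alpha})^{1/d}\rfloor^d$ equal cubes, with $\eta>0$ to be chosen. Their side tends to infinity with $r$, because $\alpha>d$. Reveal the positions, the weights and the edges inside each small cube. By independence and Chernoff's bound, except with probability $e^{-\rho J/8}$, at least $\rho J/2$ cubes contain such a cluster. Select one cluster in each. Together they have $V\ge\rho^2r^d$ vertices.

Suppose every cluster in $[-r,r)^d$ has fewer than $V/3$ vertices. Then the selected clusters can be split into two groups with no edge between them, each having at least $V/3$ vertices. A union bound over the splittings shows that this has conditional probability at most
$$2^J\exp\Big(-\lambda\,(\rho^2r^d/3)^2\,(2\sqrt d\,r)^{-\alpha}\Big).$$
For small $\eta$, this is at most $\exp(-cr^{2d-\alpha})$. $\square$

## Appendix. Uniqueness of the infinite cluster

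This is the argument of Burton and Keane [BK]; see [CL] for general marked random connection models.

The number $I$ of infinite clusters of $G$ is almost surely constant, by ergodicity. By the Mecke formula, $G_0$ has the same number. Given $G$, the added vertex is adjacent to any finite set of prescribed vertices with positive probability. This rules out $2\le I<\infty$.

If $I=\infty$, the same observation shows that with positive probability $0$ is a *trifurcation* of $G_0$: deleting it leaves at least three infinite pieces of its cluster. The mean number of trifurcations of $G$ in $B(0,R)$ is then $cR^d$ with $c>0$.

Take the graph induced on this ball. Attach each edge leaving the ball as a pendant edge with its own new endpoint. Choose a spanning tree in each component, and keep only the tree paths between new endpoints. In the resulting forest, every trifurcation in the ball has degree at least $3$, and every leaf is a new endpoint. A finite forest has at least as many leaves as vertices of degree at least $3$. So the number of trifurcations is at most the number of edges leaving the ball, whose mean is at most
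$$\int_{B(0,R)}\mu(R-|z|)\,dz=o(R^d).$$
This is a contradiction, so $I\le1$. Added vertices have finite degree, so uniqueness also holds in $G_x$ and $G_{x,y}$. $\square$

## References

[AKN] M. Aizenman, H. Kesten, C. M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, *Comm. Math. Phys.* 111 (1987).

[Be1] N. Berger, Transience, recurrence and critical behavior for long-range percolation, *Comm. Math. Phys.* 226 (2002).

[Be2] N. Berger, A lower bound for the chemical distance in sparse long-range percolation models, arXiv:math/0409021.

[Bi] M. Biskup, On the scaling of the chemical distance in long-range percolation models, *Ann. Probab.* 32 (2004).

[BK] R. M. Burton, M. Keane, Density and uniqueness in percolation, *Comm. Math. Phys.* 121 (1989).

[BL] M. Biskup, J. Lin, Sharp asymptotic for the chemical distance in long-range percolation, *Random Structures Algorithms* 55 (2019).

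[CGGK] J. T. Cox, A. Gandolfi, P. S. Griffin, H. Kesten, Greedy lattice animals I: upper bounds, *Ann. Appl. Probab.* 3 (1993).

[CL] M. Chebunin, G. Last, On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model, arXiv:2403.17762.

[DHH] M. Deijfen, R. van der Hofstad, G. Hooghiemstra, Scale-free percolation, *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013).

[DHW] P. Deprez, R. S. Hazra, M. V. Wüthrich, Inhomogeneous long-range percolation for real-life network modeling, arXiv:1401.0409.

[DW] P. Deprez, M. V. Wüthrich, Scale-free percolation in continuum space, arXiv:1312.1948.

[GGM] P. Gracar, A. Grauer, P. Mörters, Chemical distance in geometric random graphs with long edges and scale-free degree distribution, arXiv:2108.11252.

[HH] N. Hao, M. Heydenreich, Graph distances in scale-free percolation: the logarithmic case, arXiv:2105.05709.

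[Hu] T. Hutchcroft, Power-law bounds for critical long-range percolation below the upper-critical dimension, arXiv:2008.11197.

[JKM] J. Jorritsma, J. Komjáthy, D. Mitsche, Large deviations of the giant in supercritical kernel-based spatial random graphs, arXiv:2404.02984.

[LLPS] K. Lakis, J. Lengler, K. Petrova, L. Schiller, Improved bounds for polylogarithmic graph distances in scale-free percolation and related models, arXiv:2405.07217.

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[Lü] L. Lüchtrath, All spatial random graphs with weak long-range effects have chemical distance comparable to Euclidean distance, arXiv:2412.12796.

[Ma] J. B. Martin, Linear growth for greedy lattice animals, *Stochastic Process. Appl.* 98 (2002).

[MK] Y. Moreno Alonso, J. Komjáthy, From local giants to locality in long-range percolation, arXiv:2607.18011.

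[Mö] C. Mönch, Inhomogeneous long-range percolation in the weak decay regime, arXiv:2303.02027.
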